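# Quasi-Optimal Dynamical Low-Rank Kalman Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dynamical low-rank (DLR) approximation of the Kalman–Bucy filter is quasi-optimal. Suppose that the exact filtering covariance stays within $\tau$ of rank $k$ in trace norm. Then the rank-$2k$ tangent-space projection of the Riccati equation, started from a small random perturbation of the truncated initial covariance, has error $O(\tau\log d)$ with probability at least $1-d^{-4k^2}$, where $d$ is the state dimension. We assume neither small noise, nor a spectral gap, nor a small normal component. With periodic perturbations, the bound holds uniformly in time, also for unstable and partially observed signals. It then controls the filtering distribution in Wasserstein distance. Examples show that neither the perturbation nor the logarithm can be removed.

## 1. Introduction

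The covariance of a Kalman filter with $d$ state variables has $d^2$ entries, which is too many for most discretised PDEs. Often, however, the uncertainty is concentrated near a moving subspace of small dimension. Dynamical low-rank approximation [2] aims to follow this subspace without forming the full covariance.

Nobile and Trigo Trindade [1] developed a DLR Kalman–Bucy process and bounded its error in terms of the *orthogonal defect*, the part of the model noise missed by the computed subspace. This quantity depends on the approximate solution, and its smallness is a hypothesis. The question behind the method therefore remains: if the exact filter is close to low rank, is the DLR filter accurate? For the process of [1] the answer can be negative at every rank $R<d$ (Section 6).

We give a positive answer for the filter obtained by projecting the Riccati equation onto the tangent space of the rank-$R$ matrices. Let $\tau$ bound the best rank-$k$ approximation error of the exact covariance, and take $R=2k$. We prove the following.

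* The time integral of the squared orthogonal defect is $O(\tau\log d)$ with overwhelming probability, after one perturbation of size $O(\tau)$ at the initial time (Proposition 4.1). The covariance error obeys the same bound (Theorem 5.1).
* If the Riccati flow is exponentially stable and the perturbation is repeated periodically, the bound is uniform in time. For small $\tau$, the squared Wasserstein distance to the exact filter is $O(\tau\log d)$, and the mean square error exceeds the optimal one by $O(\tau^2\log^2d)$ (Theorem 5.2).
* The factor $\log d$ is attained (Proposition 6.2).

The proof turns the instability of DLR dynamics into a tool. Discarded noise makes the projected flow expand volumes, at a rate proportional to the squared defect. We show that this expansion can be measured on submanifolds of dimension $O(R^2)$, whose images have bounded volume. Hence few initial values can produce a large defect.

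Classical quasi-optimality estimates for DLR approximation [2,3] require the smallest retained singular value to dominate the approximation error, and are local in time. Estimates that are robust to small singular values [4] assume that the normal component of the vector field is small. That assumption does not follow from low-rank approximability [5,6]. Methods that abandon the tangent projection avoid it, using random sketches [6] or rank-controlled truncation and thresholding [7,8]. Our results concern the projected flow itself. We know of no published bound for this flow in terms of the best approximation error alone.

The projected Riccati equations are not new. They appear in [9,10], and a related projection is used in [11]. A DLR Kalman–Bucy filter with a diffusion term in its basis equation is derived in [12]. The basis in [1,13] instead follows the Oja flow of the drift.

Price and Xun [14] analysed randomly initialised Oja iterations on adversarial streams, for rank one and a fixed learning rate. Their "growth implies correctness" lemma is a relative of our Lemma 4.3. In our setting the learning rate is a matrix that depends on the random initial value, so the flow is not linear. We borrow the idea of a squeezing property from inertial manifold theory [15], and the trace formula for volume growth from [16]. The curvature term driving the expansion is studied in [17].

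Section 2 fixes the model, and Section 3 defines the filter. The defect is estimated in Section 4, and the main theorems follow in Section 5. Section 6 contains the examples. Two auxiliary proofs are in Appendix A.

## 2. Setup

The signal in $\mathbb R^d$ and its observations satisfy
$$
d\mathcal X_t=(A_t\mathcal X_t+f_t)\,dt+\Sigma_t^{1/2}dW_t,\qquad d\mathcal Z_t=H_t\mathcal X_t\,dt+\Gamma_t^{1/2}dV_t .
$$
The Brownian motions $W,V$ and the Gaussian vector $\mathcal X_0$ are independent. The coefficients are deterministic and piecewise continuous, with $\Sigma_t\ge0$ and $\Gamma_t>0$. Put $S_t=H_t^\top\Gamma_t^{-1}H_t$. The exact filter is $\bar\mu_t=\mathcal N(\bar m_t,\bar P_t)$, where
$$
d\bar m=(A\bar m+f)\,dt+\bar PH^\top\Gamma^{-1}(d\mathcal Z-H\bar m\,dt),\qquad 
\dot{\bar P}=A\bar P+\bar PA^\top-\bar PS\bar P+\Sigma. \tag{2.1}
$$

Fix integers $1\le k<R\le d$ and a tolerance $\tau>0$. On the time interval under consideration we assume
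$$
\tfrac12\|A_t+A_t^\top\|\le a,\qquad \|S_t\|\le s,\qquad \|\bar P_t\|\le v, \tag{A1}
$$
$$
\sum_{j>k}\sigma_j(\bar P_t)\le\tau . \tag{A2}
$$
The sum in (A2) is the best rank-$k$ error in trace norm. It is also the squared Wasserstein distance from $\bar\mu_t$ to the probability measures supported on $k$-dimensional affine subspaces. No bound is imposed on the skew-symmetric part of $A$. We set
$$
r=R-k,\qquad \vartheta=R/r,\qquad \lambda=\tau/r,
$$
so that $R\lambda=\vartheta\tau$. We also fix a positive number $L\ge a+2vs$.

### 2.1. Additional notation

We write $|X|$, $\|X\|$ and $\|X\|_1$ for the Frobenius, spectral and trace norms, and $\langle\cdot,\cdot\rangle$ for the Frobenius product. The singular values are $\sigma_1\ge\sigma_2\ge\dots$, the pseudoinverse is $X^\dagger$, and $\mathcal T_RX$ is a rank-$R$ spectral truncation. Matrix inequalities refer to the Loewner order.

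For $U\in\mathbb R^{d\times R}$ with orthonormal columns, let $\Pi=UU^\top$, $\Pi^\perp=I-\Pi$ and $X_U=U^\top XU$. We denote $p$-dimensional Hausdorff measure by $\mathrm{vol}_p$, and the volume of the unit ball of $\mathbb R^p$ by $\omega_p$.

For matrix-valued functions, the Cauchy–Schwarz inequality gives
$$
\Big|\int FG\,dt\Big|\le\Big\|\int FF^\top dt\Big\|^{1/2}\Big(\int|G|^2dt\Big)^{1/2}. \tag{2.2}
$$
We also use the transposed form, in which $F$ and $G$ exchange roles.

## 3. Projected DLR Kalman–Bucy filter

### 3.1. Equations

The approximate filter is $\mu_t=\mathcal N(m_t,P_t)$, with $P=UMU^\top$, $m_0=\bar m_0$, and
$$
\begin{aligned}
dm&=(Am+f)\,dt+PH^\top\Gamma^{-1}(d\mathcal Z-Hm\,dt),\\
\dot U&=\Pi^\perp(AU+\Sigma UM^{-1}),\\
\dot M&=A_UM+MA_U^\top-MS_UM+\Sigma_U .
\end{aligned}\tag{3.1}
$$
These differ from the reduced Kalman–Bucy equations of [1] by the term $\Pi^\perp\Sigma UM^{-1}$.

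Solutions with $M_0>0$ are global. Indeed, the columns of $U$ stay orthonormal, and $\operatorname{tr}M$ grows at most exponentially on bounded intervals. Moreover,
$$
\dot M=BM+MB^\top+\Sigma_U,\qquad B=A_U-\tfrac12MS_U, \tag{3.2}
$$
so $M$ stays positive definite.

Differentiating $P$ gives
$$
\dot P=AP+PA^\top-PSP+\Sigma-D,\qquad D=\Pi^\perp\Sigma\Pi^\perp\ge0. \tag{3.3}
$$
The right-hand side is the orthogonal projection of the Riccati vector field onto the tangent space
$$
\mathcal V_U=\{U\alpha U^\top+\beta U^\top+U\beta^\top:\ \alpha=\alpha^\top,\ U^\top\beta=0\}.
$$
This space has dimension $p_0=dR-R(R-1)/2$, and its elements have squared norm $|\alpha|^2+2|\beta|^2$. The number $\operatorname{tr}D=|\Pi^\perp\Sigma^{1/2}|^2$ is the squared orthogonal defect of [1].

The error $\Delta=\bar P-P$ satisfies both
$$
\dot\Delta=(A-\bar PS)\Delta+\Delta(A-\bar PS)^\top+\Delta S\Delta+D \tag{3.4}
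$$
and
$$
\dot\Delta=\tilde A\Delta+\Delta\tilde A^\top+D,\qquad \tilde A=A-\tfrac12(\bar P+P)S. \tag{3.5}
$$

### 3.2. Random perturbation

Let $0<\eta\le\lambda$, and let $P=UMU^\top$ with $M\ge0$. Draw $\xi=U\alpha U^\top+\beta U^\top+U\beta^\top$ uniformly from the ball $\{|\xi|<\eta\}$ of $\mathcal V_U$, independently of everything else. Put $N=M+2\lambda I+\alpha$ and
$$
P^+=(UN+\beta)N^{-1}(UN+\beta)^\top=P+2\lambda\Pi+\xi+\beta N^{-1}\beta^\top . \tag{3.6}
$$
The factors of $P^+$ can be computed in $O(dR^2)$ operations.

**Lemma 3.1.** *For every $\xi$ we have $N\ge\lambda I$. The matrix $P^+$ has rank $R$, its nonzero eigenvalues are at least $\lambda$, and*
$$
\|P^+-P\|\le4\lambda,\qquad \|P^+-P\|_1\le4R\lambda .
$$

*Proof.* The bound on $N$ follows from $\|\alpha\|\le\eta$. We have $P^+=WNW^\top$ with $W=U+\beta N^{-1}$ and $W^\top W\ge I$, which gives the eigenvalue bound. The last two estimates follow from (3.6), since $\operatorname{rank}\xi\le2R$ and $\|\beta N^{-1}\beta^\top\|_1\le\eta^2/(2\lambda)$. ∎

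## 4. Bound on the orthogonal defect

This section proves the central estimate.

**Proposition 4.1.** *Assume (A1) and (A2) on $[0,T]$. Let $(U,M)$ be deterministic, and let $P_t$ solve (3.3) with $P_0=(UMU^\top)^+$. Suppose that, for some $\kappa\ge1$ with $\kappa\lambda\le v$,*
$$
P_t\le\bar P_t+\kappa\lambda I\quad\text{for all }t\in[0,T]\text{ and all }\xi. \tag{4.1}
$$
*There are $c,C>0$, depending only on $LT$, such that if $\eta\le c\lambda$, then $\mathcal D=\int_0^T\operatorname{tr}D_t\,dt$ satisfies*
$$
\mathbb P\big(\mathcal D>C\kappa\vartheta^2\tau x\big)\le e^{-R^2x}\qquad\text{for all }x\ge\log(\kappa d\lambda/\eta).
$$

We may assume that $A$ is symmetric, so that $\|A\|\le a$. To see this, solve $\dot O=\frac12(A-A^\top)O$ with $O_0=I$. Conjugation by the orthogonal matrix $O_t$ removes the skew-symmetric part of $A$ from (2.1) and (3.3). It preserves the initial value, the hypotheses and $\operatorname{tr}D$.

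By (4.1), $\|P_t\|\le2v$. Let $\epsilon\in(0,1)$ and $\eta\le\epsilon\lambda$. Throughout the section, $C$ depends only on $LT$. In Sections 4.1 and 4.2 it is independent of $\epsilon$.

### 4.1. Dominant and residual directions

Let $\dot\Phi=A\Phi$ with $\Phi_0=I$, so that $\|\Phi_t^{\pm1}\|\le e^{LT}$. Define
$$
G=\int_0^T\Phi_t^{-1}\Sigma_t\Phi_t^{-\top}dt .
$$
Since $\bar PS\bar P\le L\bar P$, equation (2.1) gives
$$
\frac d{dt}\big(e^{Lt}\Phi^{-1}\bar P\Phi^{-\top}\big)\ge\Phi^{-1}\Sigma\Phi^{-\top}.
$$
Hence $G\le e^{LT}\Phi_T^{-1}\bar P_T\Phi_T^{-\top}$, and (A2) yields $\sum_{j>k}\sigma_j(G)\le CR\lambda$.

Let $\mathcal H$ be spanned by the columns of the unperturbed basis $U$ and by those eigenvectors of $G$ for which $j\le k$ or $\sigma_j(G)>\epsilon^2\lambda$. Its dimension $\nu$ satisfies
$$
R\le\nu\le CR/\epsilon^2 . \tag{4.2}
$$
Let the columns of $\Psi_0$ be an orthonormal basis of $\mathcal H^\perp$, possibly empty. Put $\Psi_t=\Phi_t^{-\top}\Psi_0$, so that $\dot\Psi=-A^\top\Psi$. None of these objects depends on $\xi$.

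**Lemma 4.2.** *For all $\xi$ and all $t\le T$,*
$$
\|M_t^{-1}\|\le C/\lambda,\qquad \Big\|\int_0^tM^{-1}\Sigma_UM^{-1}du\Big\|\le C/\lambda, \tag{4.3}
$$
$$
\Psi_t^\top P_t\Psi_t+\int_0^t\Psi^\top D\Psi\,du\le2\epsilon^2\lambda I,\qquad \|\Psi_t^\top U_t\|\le C\epsilon, \tag{4.4}
$$
$$
\int_0^T\operatorname{tr}(\Psi^\top D\Psi)\,du\le CR\lambda. \tag{4.5}
$$

*Proof.* In (3.2) we have $\|B\|\le L$, and
$$
M_t^{-1}+\int_0^tM^{-1}\Sigma_UM^{-1}du=M_0^{-1}-\int_0^t(M^{-1}B+B^\top M^{-1})\,du .
$$
Both terms on the left are positive semidefinite, and $\|M_0^{-1}\|\le1/\lambda$. Gronwall's lemma gives (4.3).

Next, $\frac d{dt}\Psi^\top P\Psi=\Psi^\top(\Sigma-D-PSP)\Psi$. Therefore
$$
\Psi_t^\top P_t\Psi_t+\int_0^t\Psi^\top D\Psi\,du\le\Psi_0^\top P_0\Psi_0+\Psi_0^\top G\Psi_0 .
$$
The first matrix on the right equals $\Psi_0^\top\beta N^{-1}\beta^\top\Psi_0$, whose trace is at most $\epsilon^2\lambda$. The second has norm at most $\epsilon^2\lambda$ and trace at most $CR\lambda$. This proves (4.5) and the first part of (4.4). The second part follows from $\|\Psi^\top U\|^2\le\|M^{-1}\|\,\|\Psi^\top P\Psi\|$. ∎

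### 4.2. Expansion and squeezing

Consider two perturbations $\xi,\xi'$, with solutions $P,P'$, and let $X=P-P'$. Primes mark quantities attached to $P'$. By (3.3),
$$
\dot X=AX+XA^\top-PSX-XSP'-D+D'. \tag{4.6}
$$
The first four terms have total norm at most $2L|X|$. Since $PD=P'D'=0$,
$$
\langle X,\dot X\rangle\ge-2L|X|^2+g,\qquad g=\langle P,D'\rangle+\langle P',D\rangle\ge0. \tag{4.7}
$$
The discarded noise can thus only push solutions apart. Integrating, we obtain
$$
\sup_{u\le t}|X_u|^2+\int_0^tg\,du\le C|X_t|^2 . \tag{4.8}
$$
By (3.6), the orthogonal projection of $X_0$ onto the tangent space at the unperturbed matrix is $\xi-\xi'$. Hence
$$
|\xi-\xi'|\le|X_0|\le2\eta+\eta^2/\lambda\le3\lambda . \tag{4.9}
$$

The next lemma shows that the separation takes place almost entirely in the dominant directions.

**Lemma 4.3.** *If $\Psi_0^\top\beta=\Psi_0^\top\beta'$, then $|\Psi_t^\top X_t|\le C\epsilon|X_t|$ for all $t\le T$.*

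*Proof.* At time zero, (3.6) gives
$$
\Psi_0^\top X_0=\Psi_0^\top\beta\,\big(N^{-1}\beta^\top-N'^{-1}\beta'^\top\big).
$$
Consequently,
$$
|\Psi_0^\top X_0|\le\eta\big(\lambda^{-1}|\beta-\beta'|+\eta\lambda^{-2}|\alpha-\alpha'|\big)\le2\epsilon|X_0| .
$$

Put $y=\Psi^\top XU$, where $U$ now denotes the moving basis of $P$. We have $X\Pi^\perp=-P'\Pi^\perp=\Pi'X\Pi^\perp$. Thus (4.4) implies
$$
|\Psi^\top X|\le|y|+\|\Psi^\top U'\|\,|X|\le|y|+C\epsilon|X| . \tag{4.10}
$$
Using (3.1), (4.6) and $DU=0$, we find
$$
\dot y=\Psi^\top X(A^\top-SP'+\Pi^\perp A)U-\Psi^\top PSXU+\Psi^\top D'U-\Psi^\top P'\Pi^\perp\Sigma UM^{-1}.
$$
Fix $u\le t$. We estimate the integrals of these four terms over $[0,u]$.

The first term has norm at most $2L|\Psi^\top X|$.

The second has norm at most $\|\Psi^\top U\|\,2vs\,|X|\le C\epsilon L|X|$. By (4.8), its integral is at most $C\epsilon|X_t|$.

For the third, apply (2.2) with the factors $\Psi^\top D'^{1/2}$ and $D'^{1/2}U$. We have $|D'^{1/2}U|^2\le\|M^{-1}\|\langle P,D'\rangle\le Cg/\lambda$. By (4.4) and (4.8), the integral is at most
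$$
(2\epsilon^2\lambda)^{1/2}\Big(\frac C\lambda\int_0^tg\Big)^{1/2}\le C\epsilon|X_t| .
$$

For the fourth, apply the transposed form of (2.2) with the factors $\Psi^\top P'\Pi^\perp\Sigma^{1/2}$ and $\Sigma^{1/2}UM^{-1}$. By (4.4),
$$
|\Psi^\top P'\Pi^\perp\Sigma^{1/2}|^2\le\|\Psi^\top P'\Psi\|\,\langle P',D\rangle\le2\epsilon^2\lambda g .
$$
The second estimate in (4.3), together with (4.8), bounds this integral by $C\epsilon|X_t|$ as well.

Combining these bounds with (4.8), (4.10) and the estimate at time zero gives
$$
|\Psi_u^\top X_u|\le C\epsilon|X_t|+2L\int_0^u|\Psi_w^\top X_w|\,dw,\qquad u\le t.
$$
Gronwall's lemma completes the proof. ∎

### 4.3. Volume growth

Let $\Theta_t$ be the orthogonal projector onto the range of $\Psi_t$. The singular values of $\Psi_t$ lie in $[e^{-LT},e^{LT}]$. We can therefore fix $\epsilon$, depending only on $LT$, so that
$$
\|\Theta_tU_t\|\le\tfrac1{10},\qquad |\Theta_tX_t|\le\tfrac1{10}|X_t|, \tag{4.11}
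$$
the latter for all pairs covered by Lemma 4.3. We take $c=\epsilon$.

The perturbations with $\Psi_0^\top\beta=0$ form a linear space of dimension
$$
p=\nu R-R(R-1)/2\le CR^2,
$$
by (4.2). Decompose $\xi=\zeta+\zeta^\perp$ along this space and its orthogonal complement. With $\zeta^\perp$ fixed, $\zeta$ ranges over an open $p$-dimensional ball, and Lemma 4.3 applies to every pair of its points.

By (4.8) and (4.9), the map $F_t:\zeta\mapsto P_t$ is a smooth injective immersion. Let $\mathcal J_t(\zeta)$ be its $p$-dimensional Jacobian. Then $\mathcal J_0\ge1$ by (4.9).

**Lemma 4.4.** *For every $\xi$,*
$$
\log\mathcal J_T\ge\frac r{4\kappa\lambda}\,\mathcal D-CR^2 .
$$

*Proof.* Fix $t$ and write $U=U_t$. Let $V\subset\mathcal V_U$ be the range of the differential of $F_t$.

*Step 1: the trace formula.* For a pair of solutions, $XDX=P'DP'$ and $XD'X=PD'P$. Therefore
$$
g=\operatorname{tr}(P^\dagger XD'X)+\operatorname{tr}(P'^\dagger XDX).
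$$
Divide (4.7) by $|\zeta-\zeta'|^2$ and let $\zeta'\to\zeta$ along a line. Solutions of the variational equation then satisfy $\langle X,\dot X\rangle\ge-2L|X|^2+q(X)$, where
$$
q(X)=2\operatorname{tr}(P^\dagger XDX)=2\operatorname{tr}(M^{-1}b^\top Db),\qquad b=\Pi^\perp XU .
$$
This is a nonnegative quadratic form on $\mathcal V_U$. The derivative of $\log\mathcal J_t$ is the sum of $\langle X_i,\dot X_i\rangle$ over an orthonormal basis of $V$. Hence
$$
\frac d{dt}\log\mathcal J_t\ge-2Lp+\operatorname{tr}_Vq . \tag{4.12}
$$
The same limit in (4.11) gives $|\Theta X|\le|X|/10$ for all $X\in V$.

*Step 2: the position of $V$.* Let the columns of $E$ be an orthonormal basis of the range of $\Theta$, and let $\Xi$ be the orthogonal projector onto the range of $\Pi^\perp E$. By (4.11), $E^\top\Pi^\perp E\ge\frac12I$. Thus $\Xi$ has rank $d-\nu$, and
$$
\Xi\le2\Pi^\perp\Theta\Pi^\perp .
$$
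Define $\mathcal W=\{bU^\top+Ub^\top:\Xi b=b\}\subset\mathcal V_U$. Its dimension is $(d-\nu)R=p_0-p$. In what follows, complements and projectors of subspaces are taken inside $\mathcal V_U$.

For $X\in V$, we have $\Theta b=\Theta XU-\Theta U(U^\top XU)$, so $|\Theta b|\le|X|/5$. Consequently,
$$
|\Pi_{\mathcal W}X|^2=2|\Xi b|^2\le4|\Theta b|^2\le\tfrac14|X|^2 .
$$
The spaces $V$ and $\mathcal W^\perp$ have equal dimensions. By symmetry of their principal angles,
$$
\|\Pi_{V^\perp}\Pi_{\mathcal W^\perp}\|=\|\Pi_{\mathcal W}\Pi_V\|\le\tfrac12 .
$$
Every $X\in\mathcal V_U$ therefore satisfies $|\Pi_{V^\perp}X|\le|\Pi_{\mathcal W}X|+\frac12|X|$. Squaring gives
$$
\Pi_V\ge\tfrac12I-2\Pi_{\mathcal W}. \tag{4.13}
$$

*Step 3: evaluation of the traces.* Use basis elements with $b=we_i^\top/\sqrt2$, where $w$ runs through an orthonormal basis of the range of $\Pi^\perp$ or of $\Xi$. This gives
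$$
\operatorname{tr}_{\mathcal V_U}q=\operatorname{tr}(M^{-1})\operatorname{tr}D,\qquad 
\operatorname{tr}_{\mathcal W}q=\operatorname{tr}(M^{-1})\operatorname{tr}(\Xi D)\le2\operatorname{tr}(M^{-1})\operatorname{tr}(\Theta D).
$$
Since $q\ge0$, (4.13) implies
$$
\operatorname{tr}_Vq\ge\operatorname{tr}(M^{-1})\big(\tfrac12\operatorname{tr}D-4\operatorname{tr}(\Theta D)\big).
$$
By (4.3) and (4.5), the time integral of the negative term has size at most $(CR/\lambda)(CR\lambda)=CR^2$. For the positive term, (4.1), (A2) and the Cauchy–Schwarz inequality give
$$
\operatorname{tr}(M^{-1})\ge\frac{r^2}{\sum_{j=k+1}^R\sigma_j(P)}\ge\frac{r^2}{\tau+r\kappa\lambda}\ge\frac r{2\kappa\lambda}.
$$
Integrating (4.12) proves the lemma. ∎

### 4.4. Proof of Proposition 4.1

We compare this growth with the volume available to the image. The following lemma is proved in Appendix A.

**Lemma 4.5.** *Let $\nu\ge R$ and $p=\nu R-R(R-1)/2$. The positive semidefinite $\nu\times\nu$ matrices of rank at most $R$ in any Frobenius ball of radius $\rho$ have $p$-dimensional measure at most $\omega_p(2\nu^2\rho)^p$.*

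Put $u_0=\kappa\vartheta^2\tau=\kappa\lambda R^2/r$, so that $\lambda\le u_0\le\kappa\lambda d^2$. For $z\ge1$ and fixed $\zeta^\perp$, define
$$
\Omega_z=\{\zeta:\ zu_0/2<\mathcal D\le zu_0\}.
$$
By (4.6), $\frac d{dt}|X|\le2L|X|+\operatorname{tr}D+\operatorname{tr}D'$. With (4.9), this shows that $F_T(\Omega_z)$ has diameter at most $\rho=Czu_0$.

Let $\pi(P)=(I-\Theta_T)P(I-\Theta_T)$, regarded as a $\nu\times\nu$ matrix. By (4.11), differences $X$ of points in the image of $F_T$ satisfy
$$
|\pi(X)|\ge|X|-2|\Theta_TX|\ge\tfrac45|X| .
$$
Thus $\pi$ is injective on this image, and its inverse is $\frac54$-Lipschitz. The area formula [19] and Lemma 4.5 give
$$
\int_{\Omega_z}\mathcal J_T\,d\zeta=\mathrm{vol}_p\big(F_T(\Omega_z)\big)\le\omega_p(Cd^2\rho)^p .
$$
On $\Omega_z$, Lemma 4.4 gives $\log\mathcal J_T\ge R^2z/8-CR^2$.

Now integrate over $\zeta^\perp$ and divide by $\omega_{p_0}\eta^{p_0}$. The unit ball of $\mathbb R^{p_0}$ contains a product of balls of dimensions $p$ and $p_0-p$, with radii $(p/p_0)^{1/2}$ and $(1-p/p_0)^{1/2}$. Hence
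$$
\omega_p\,\omega_{p_0-p}/\omega_{p_0}\le(ep_0/p)^{p/2}\le(ed^2)^{p/2}.
$$
We obtain
$$
\mathbb P(zu_0/2<\mathcal D\le zu_0)\le e^{-R^2z/8+CR^2}\big(Cd^5\kappa\lambda z/\eta\big)^p .
$$
Since $p\le CR^2$, the right-hand side is at most $e^{-R^2z/16}$ whenever $z\ge C_1\log(\kappa d\lambda/\eta)$. Here $C_1$ depends only on $LT$, and we take $C_1\ge32$. Summing over $2z,4z,\dots$ gives
$$
\mathbb P(\mathcal D>zu_0)\le e^{-R^2z/16}.
$$
The choice $z=C_1x$ proves the proposition. ∎

## 5. Quasi-optimality

### 5.1. Finite time intervals

In the first theorem, only the initial value is perturbed.

**Theorem 5.1.** *Assume (A1) and (A2) on $[0,T]$. Let $P_t$ solve (3.3) with $P_0=(\mathcal T_R\bar P_0)^+$. There are $c,C>0$, depending only on $LT$, such that for $\eta\le c\lambda$ and all $x\ge\log(d\lambda/\eta)$,*
$$
\mathbb P\Big(\sup_{t\le T}\|P_t-\bar P_t\|_1>C\vartheta^2\tau x\Big)\le e^{-R^2x}.
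$$
*In particular, for $R=2k$ and $\eta=c\lambda$, the error is at most $C'\tau\log d$ with probability at least $1-d^{-R^2}$, where $C'$ depends only on $LT$.*

*Proof.* Lemma 3.1 gives $\Delta_0\ge-4\lambda I$ and $\|\Delta_0\|_1\le5\vartheta\tau$. The last two terms in (3.4) are positive semidefinite, and the propagator of $A-\bar PS$ has norm at most $e^{LT}$. Thus (4.1) holds with $\kappa=4e^{2LT}$.

If $\kappa\lambda>v$, then the conclusion follows from the deterministic bound
$$
\|\Delta_t\|_1\le\operatorname{tr}P_t+\operatorname{tr}\bar P_t\le R(v+\kappa\lambda)+kv+\tau\le4\kappa\vartheta\tau. \tag{5.1}
$$
Otherwise $\|P_t\|\le2v$, and the symmetric part of $\tilde A$ in (3.5) has norm at most $L$. Variation of constants gives
$$
\|\Delta_t\|_1\le e^{2LT}(5\vartheta\tau+\mathcal D).
$$
Apply Proposition 4.1 with $x+\log\kappa$ in place of $x$. ∎

### 5.2. Uniform-in-time bounds

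Let $\phi_{u,t}(Q)$ denote the exact Riccati flow started from $Q$ at time $u$. Let $\mathcal E_{u,t}(Q)$ be the propagator of $A_t-\phi_{u,t}(Q)S_t$. We assume that, for some $K\ge1$ and $0<\gamma\le L$,
$$
\|\mathcal E_{u,t}(Q)\|\le Ke^{-\gamma(t-u)}\qquad\text{for all }0\le u\le t\text{ and }0\le Q\le2vI. \tag{A3}
$$
This hypothesis concerns the exact filter only. It holds for every time-invariant detectable and stabilisable model (Lemma A.1), so the signal may be unstable and partially observed.

Put $h=1/L$ and $t_n=nh$. Start from $\mathcal T_R\bar P_0$, apply an independent perturbation (3.6) at each $t_n$, $n\ge0$, and solve (3.1) in between. Expectations below are over the perturbations, the signal and the observations.

**Theorem 5.2.** *Assume (A1)–(A3) on $[0,\infty)$, and put $\kappa=5K^2L/\gamma$. There are absolute constants $c,C>0$ such that the following holds for $\eta\le c\lambda$, with*
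$$
\mathcal B=C\kappa^2\vartheta^2\,\tau\log(\kappa d\lambda/\eta).
$$

*(i) The covariance error satisfies*
$$
\sup_{t\ge0}\mathbb E\exp\big(\|P_t-\bar P_t\|_1/\mathcal B\big)\le2 .
$$

*(ii) If $Ks\mathcal B\le\gamma/2$, then for all $t\ge0$,*
$$
\mathbb E|m_t-\mathcal X_t|^2-\operatorname{tr}\bar P_t=\mathbb E|m_t-\bar m_t|^2\le\frac{5K^2s}\gamma\,\mathcal B^2,
\qquad \mathbb E\,W_2^2(\mu_t,\bar\mu_t)\le4K\mathcal B .
$$

*Proof.* Write $\mathcal E_{u,t}=\mathcal E_{u,t}(\bar P_u)$. Each perturbation lowers $\Delta$ by at most $4\lambda I$. By (3.4) and (A3), for all values of the perturbations,
$$
\Delta_t\ge-4\lambda K^2\sum_{t_n\le t}e^{-2\gamma(t-t_n)}I\ge-\kappa\lambda I .
$$
Here we used $1-e^{-2\gamma h}\ge\frac45\gamma/L$. If $\kappa\lambda>v$, then (5.1) gives $\|\Delta_t\|_1\le\mathcal B/2$ for large $C$. In that case (i) and the estimate (5.4) below are immediate. We therefore suppose $\kappa\lambda\le v$, so that $P_t\le2vI$.

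*Proof of (i).* The differential of $\phi_{u,t}$ at $Q$ is $X\mapsto\mathcal E_{u,t}(Q)X\mathcal E_{u,t}(Q)^\top$. Between perturbations, it follows that
$$
\frac d{du}\phi_{u,t}(P_u)=-\mathcal E_{u,t}(P_u)D_u\mathcal E_{u,t}(P_u)^\top .
$$
To estimate the jumps and the initial truncation, integrate the differential along segments in the convex set $\{0\le Q\le2vI\}$. Lemma 3.1 and (A3) then give
$$
\|\Delta_t\|_1\le\sum_nw_n(t)Y_n, \tag{5.2}
$$
where
$$
Y_n=5\vartheta\tau+\int_{t_n}^{t_{n+1}}\operatorname{tr}D_u\,du,\qquad 
w_n(t)=K^2e^{-2\gamma(t-t_{n+1})_+}\mathbf 1_{t\ge t_n}.
$$
The weights satisfy $\sum_nw_n(t)\le\kappa/2$ and $\int_0^\infty w_n\,dt\le\kappa/(2\gamma)$.

Let $\mathcal F_n$ be generated by the perturbations before $t_n$. Conditionally on $\mathcal F_n$, Proposition 4.1 applies on $[t_n,t_{n+1}]$, with absolute constants because $Lh=1$. For $C$ large enough, its tail bound implies
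$$
\mathbb E[\exp(\kappa Y_n/\mathcal B)\mid\mathcal F_n]\le2 .
$$
For finitely many deterministic numbers $\theta_n\in[0,1]$, Jensen's inequality and successive conditioning yield
$$
\mathbb E\exp\Big(\frac\kappa{\mathcal B}\sum_n\theta_nY_n\Big)\le2^{\sum_n\theta_n}. \tag{5.3}
$$
Taking $\theta_n=w_n(t)/\kappa$ proves (i).

*Proof of (ii).* Let $\hat{\mathcal E}_{u,t}$ be the propagator of $A-PS=A-\bar PS+\Delta S$. By (A3) and Gronwall's lemma,
$$
\|\hat{\mathcal E}_{u,t}\|\le K\exp\Big(-\gamma(t-u)+Ks\int_u^t\|\Delta_w\|\,dw\Big).
$$
Use (5.2), and apply (5.3) with $\theta_n=4Ks\mathcal B\kappa^{-1}\int_u^tw_n$. The hypothesis on $\mathcal B$ gives $\theta_n\le1$ and $\sum_n\theta_n\le\gamma(t-u)$. Therefore
$$
\mathbb E\|\hat{\mathcal E}_{u,t}\|^4\le K^4e^{-3\gamma(t-u)}. \tag{5.4}
$$

The innovation $d\mathcal I=\Gamma^{-1/2}(d\mathcal Z-H\bar m\,dt)$ is a standard Brownian motion, independent of the perturbations. The difference $\delta=m-\bar m$ solves
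$$
d\delta=(A-PS)\delta\,dt-\Delta H^\top\Gamma^{-1/2}d\mathcal I,\qquad\delta_0=0 .
$$
Part (i) gives $\mathbb E\|\Delta_u\|_1^4\le48\mathcal B^4$. Conditioning on the perturbations and using Itô's isometry, we obtain
$$
\mathbb E|\delta_t|^2\le s\int_0^t\big(\mathbb E\|\hat{\mathcal E}_{u,t}\|^4\big)^{1/2}\big(\mathbb E\|\Delta_u\|_1^4\big)^{1/2}du\le\frac{5K^2s}\gamma\mathcal B^2 .
$$
The identity in (ii) holds because $\mathcal X_t-\bar m_t$ has mean zero given the observations and the perturbations.

Finally, couple the two Gaussian laws through one standard normal vector. The Powers–Størmer inequality [18] states that $|P^{1/2}-\bar P^{1/2}|^2\le\|P-\bar P\|_1$. It gives
$$
W_2^2(\mu_t,\bar\mu_t)\le|\delta_t|^2+\|\Delta_t\|_1 .
$$
The expectation of the right-hand side is at most $\frac52K\mathcal B+\mathcal B\le4K\mathcal B$. ∎

**Remark 5.3.** The proof of (i) applies Proposition 4.1 only conditionally. It therefore allows random coefficients, provided that those on $[t_n,t_{n+1})$ are determined before the perturbation at $t_n$, and that (A1)–(A3) hold almost surely with deterministic constants. This includes an extended Kalman filter that is relinearised along a forecast at each $t_n$. The comparison is then with the full-rank Riccati solution for the same linearisation.

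## 6. Examples

The first example shows that both the noise term in (3.1) and a perturbation are needed. Its second part is in the spirit of [5,6].

**Proposition 6.1.** *Let $R<d$, $A=-I-e_1e_1^\top$, $\Sigma=e_1e_1^\top$, $S=0$, and $P_0=\bar P_0=\delta U_0U_0^\top$ with $\delta>0$. Then (A2) holds with $k=1$ and $\tau=R\delta$. Nevertheless, $\|P_t-\bar P_t\|_1\to1/4$ in each of the following cases:*

*(a) the reduced equations of [1], whenever $e_1\notin\operatorname{range}U_0$;*

*(b) the unperturbed equations (3.1), whenever $U_0^\top e_1=0$.*

*Proof.* We have $\bar P_t=e^{tA}\bar P_0e^{tA}+\frac14(1-e^{-4t})e_1e_1^\top$, which gives (A2).

In case (a), $\dot U=\Pi^\perp AU$. The quantity $w=|U^\top e_1|^2$ solves $\dot w=-2w(1-w)$ with $w_0<1$, and so tends to zero. Since $\frac d{dt}\operatorname{tr}M\le-2\operatorname{tr}M+w$, we get $P_t\to0$.

In case (b), $\dot U=0$ and $\dot M=-2M$. ∎

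The second example shows that the logarithm in Theorem 5.1 has the right order when $d\ge4k^2$.

**Proposition 6.2.** *Let $R=2k$, $d\ge3k$ and $\eta\le\lambda$. There is a model with $A=S=0$ and $\sup_{t\le1}\sum_{j>k}\sigma_j(\bar P_t)=\tau$ for which the solution in Theorem 5.1 satisfies, with probability at least $1/2$,*
$$
\|P_1-\bar P_1\|_1\ge\tau\Big(\frac\Lambda4-8\Big),\qquad \Lambda=\log\frac{(d-R)\lambda^2}{2k\eta^2}.
$$

*Proof.* We may assume $\Lambda\ge1$. Let $[U,E]\in\mathbb R^{d\times(R+k)}$ have orthonormal columns. Take $\bar P_0=(\tau/R)UU^\top$ and $\Sigma=\sigma EE^\top$, with $\sigma=\lambda\Lambda$. The stated value of the tail follows by inspection.

Put $w_t=|E^\top U_t|^2$. Lemma 3.1 and (3.6) give $w_0\le|E^\top\beta|^2/\lambda^2$. By rotational symmetry,
$$
\mathbb E|E^\top\beta|^2\le\frac{k\eta^2}{2(d-R)} .
$$
Markov's inequality shows that $w_0\le e^{-\Lambda}/2$ with probability at least $1/2$.

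Here $M_t\ge\lambda I$, so (3.1) implies $\dot w\le2\sigma w/\lambda=2\Lambda w$. On the event above, $w_t\le1/2$ for $t\le1/2$. For these times, $\operatorname{tr}D=\sigma(k-w)\ge\sigma k/2$. Hence $\mathcal D\ge\tau\Lambda/4$, and
$$
\operatorname{tr}(\bar P_1-P_1)\ge\mathcal D-4R\lambda\ge\tau\Lambda/4-8\tau. \qquad ∎
$$

## 7. Conclusion

Low-rank approximability of the exact Kalman–Bucy filter suffices for the accuracy of the randomly perturbed, projected DLR filter. The price is a doubling of the rank and a factor $\log d$. The smallness of the orthogonal defect, which was a hypothesis in earlier error bounds, becomes a consequence of the dynamics.

The results have limits. The tolerance $\tau$ is an input of the method. The constants depend on $\|A+A^\top\|$, polynomially through $\kappa$ in Theorem 5.2, so they are not mesh-independent for diffusion operators. We have not treated time discretisation or ensemble filters for nonlinear signals. For the latter, the normal component of the vector field has no sign, and a replacement for (4.7) would be needed.

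## Appendix A. Additional proofs

*Proof of Lemma 4.5.* By LQ factorisation, each matrix in question equals $ZZ^\top$ for a lower trapezoidal $Z\in\mathbb R^{\nu\times R}$. Such a $Z$ has $p$ free entries. Let $\Omega$ be the set of these $Z$ for which $ZZ^\top$ lies in the ball.

Choose orthonormal coordinates on the symmetric matrices. For each set $I$ of $p$ coordinates, let $\psi_I:\mathbb R^p\to\mathbb R^p$ be the corresponding part of the map $Z\mapsto ZZ^\top$. By the area formula [19] and the Cauchy–Binet formula, the measure to be estimated is at most
$$
\sum_I\int_\Omega|\det\nabla\psi_I|\,dZ .
$$
The components of $\psi_I$ are quadratic polynomials. By Bézout's bound [20], any value has at most $2^p$ preimages at which the Jacobian is nonsingular. Moreover, $\psi_I(\Omega)$ lies in a ball of radius $\rho$. A second use of the area formula bounds each integral by $2^p\omega_p\rho^p$. There are at most $\nu^{2p}$ sets $I$. ∎

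**Lemma A.1.** *Suppose that the coefficients are constant, $(A,H)$ is detectable, and $(A,\Sigma^{1/2})$ is stabilisable. Then (A1) and (A3) hold for suitable constants.*

*Proof.* We use two classical facts [21]. Detectability implies that $\phi_{u,t}(Q)$ is bounded uniformly in $t\ge u$ and in $Q$ from a bounded positive semidefinite set. This gives (A1). Stabilisability implies that the equation
$$
A^\top Y+YA-Y\Sigma Y+S+I=0
$$
has a solution $Y>0$.

Put $G=Y^{-1}$ and $Q_t=\phi_{u,t}(Q)$. For a solution of $\dot e=(A-Q_tS)e$, let $z=(Q_t+G)^{-1}e$. Direct differentiation gives
$$
\frac d{dt}\,e^\top(Q_t+G)^{-1}e=-e^\top Se+z^\top(AG+GA^\top+GSG-\Sigma)z=-e^\top Se-|Gz|^2 .
$$
Since $Q_t$ is uniformly bounded and $G>0$, both $e^\top(Q_t+G)^{-1}e$ and $|Gz|^2$ are uniformly comparable to $|e|^2$. Exponential decay follows. Decreasing $\gamma$ if necessary gives $\gamma\le L$. ∎

## References

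1. F. Nobile and T. Trigo Trindade, *Dynamical low-rank approximations for Kalman filtering*, arXiv:2509.11210.
2. O. Koch and C. Lubich, *Dynamical low-rank approximation*, SIAM J. Matrix Anal. Appl. 29 (2007).
3. E. Musharbash, F. Nobile and T. Zhou, *Error analysis of the dynamically orthogonal approximation of time dependent random PDEs*, SIAM J. Sci. Comput. 37 (2015).
4. E. Kieri, C. Lubich and H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal. 54 (2016).
5. D. Appelö and Y. Cheng, *Robust implicit adaptive low rank time-stepping methods for matrix differential equations*, arXiv:2402.05347.
6. H. Y. Lam, G. Ceruti and D. Kressner, *Randomized low-rank Runge–Kutta methods*, arXiv:2409.06384.
7. M. Dolbeault, P. Sachsenmaier and F. Zoccolan, *Accurate rank-controlled step-truncation methods for matrix differential equations*, arXiv:2611.29710.
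8. M. Bachmayr, T. Jin, P. Sachsenmaier and F. Vismara, *Iterative thresholding low-rank time integration for high-dimensional problems*, arXiv:2608.06905.
9. C. Le Bris and P. Rouchon, *Low-rank numerical approximations for high-dimensional Lindblad equations*, Phys. Rev. A 87 (2013).
10. S. Bonnabel, M. Lambert and F. Bach, *Low-rank plus diagonal approximations for Riccati-like matrix differential equations*, arXiv:2407.03373.
11. J. Schmidt, P. Hennig, J. Nick and F. Tronarp, *The rank-reduced Kalman filter: approximate dynamical-low-rank filtering in high dimensions*, NeurIPS 36 (2023).
12. Y. Kazashi, Y. Marzouk, F. Nobile and F. Zoccolan, *Dynamical low-rank filters for data assimilation*, arXiv:2607.27432.
13. D. Tsuzuki and K. Ohki, *Low-rank approximated Kalman–Bucy filters using Oja's principal component flow for linear time-invariant systems*, IEEE Control Syst. Lett. (2024).
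14. E. Price and Z. Xun, *Spectral guarantees for adversarial streaming PCA*, arXiv:2408.10332.
15. C. Foias, G. R. Sell and R. Temam, *Inertial manifolds for nonlinear evolutionary equations*, J. Differential Equations 73 (1988).
16. P. Constantin and C. Foias, *Global Lyapunov exponents, Kaplan–Yorke formulas and the dimension of the attractors for 2D Navier–Stokes equations*, Comm. Pure Appl. Math. 38 (1985).
17. F. Feppon and P. F. J. Lermusiaux, *A geometric approach to dynamical model order reduction*, SIAM J. Matrix Anal. Appl. 39 (2018).
18. R. T. Powers and E. Størmer, *Free states of the canonical anticommutation relations*, Comm. Math. Phys. 16 (1970).
19. H. Federer, *Geometric Measure Theory*, Springer, 1969.
20. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
21. W. M. Wonham, *On a matrix Riccati equation of stochastic control*, SIAM J. Control 6 (1968).
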